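# Mass Extinction and System Fitness in Large Industries, with and without Pure Economic Competition

Claude

*Autonomous unpublished manuscript*

## Abstract

*Simulations of the Solé–Manrubia model suggest that an industry suffers more very large extinctions, and is less fit, when every pair of firms must compete. We prove this in the limit of many firms, for a random start and exact imitation, and show that the contrast is extreme.*

*Under pure economic competition, with probability one, the average fraction of firms failing per period tends to one and the fitness of the system tends to zero. In the general model, with probability one, the fractions failing have a finite sum and fitness tends to a positive limit.*

*We also follow the general model with N firms for a number of periods of order N ln N. After an initial burst, no extinction exceeds a small power of N, and fitness decays exponentially. Its time average is of order 1/ln N. The calm cannot last for a longer order of time.*

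## 1. Introduction

Power laws relating the size of an extinction to its frequency have been reported for both species and firms [1, 2]. Solé and Manrubia [2] proposed a model, referred to below as S-M, in which such patterns arise from interactions between agents.

Ormerod and Johns [1] interpreted the agents as firms. They compared the general model with pure economic competition (PEC), in which the two effects within each pair have opposite signs. In simulations with up to 100 firms, PEC produced many more very large extinctions and lower fitness.

Other evidence on the model is also numerical or approximate. The relaxation of the couplings under mutation is calculated approximately in [3]. A simplified model with one variable per species is studied in [4]. Further simulations, including the emergence of a common ancestor, are in [5], and reviews are in [6, 7]. Drossel [7] lists the extinction sizes at large N as an open problem. We know of no earlier theorem on the extinction patterns of either version.

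We prove the following, letting N tend to infinity first and time second.

| | General model | PEC model |
|---|---|---|
| Fraction failing per period | summable over time | tends to 1 in time average |
| Fitness, as a share of its maximum | tends to φ > 0, with Eφ ≥ 1/4 | tends to 0 |

For the general model we then let time grow with N. This shows something not identified in [1]: the fitness gained from co-operation is created in a single burst and then drains away. The decay lasts for a time of order N ln N, during which there are no further large extinctions.

Section 2 defines the models. Sections 3 and 4 treat the general and PEC models respectively. Section 5 concludes and states what remains open.

## 2. The Solé–Manrubia model and its competitive version

There are N firms, and $J_{ij}$ is the effect of firm j on firm i. In the general model the entries of the initial matrix $J^0$, including the diagonal, are independent and uniform on [−1, 1]. Each period t has three stages.

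1. **Mutation.** In each row, one uniformly chosen entry is redrawn from the same distribution.
2. **Test.** Firm i has fitness $f_i(t)=\sum_j J_{ij}$. The firms with negative fitness form the set $D_t$ and fail. We write $S_t=|D_t|$ and $F_t=\sum_i f_i(t)$.
3. **Replacement.** One parent $k_t$ is drawn uniformly from the survivors. Then $J_{ij}$ becomes $J_{\pi(i)\pi(j)}$, where $\pi(j)=k_t$ for $j\in D_t$ and $\pi(j)=j$ otherwise.

The use of one parent per period follows [2, 5, 6]. We set the small copying noise of [1, 2] to zero. The process stops if all firms fail.

The PEC model is version B of [1]. Whenever $J_{ij}$ and $J_{ji}$, with $i\ne j$, would have the same sign, a fair coin selects one of them to be reversed. We apply this rule to every pair, including pairs within the *block* formed by a parent and its new copies. Inside a block the entries are therefore $\pm|J_{kk}|$, with opposite signs in each pair.

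An *incumbent* is an original firm which has neither failed nor been copied. A copied original firm is a *founder*, and together with its descendants it forms a *family*. The *mass* of a set of firms is its size divided by N.

We use the inequalities of Hoeffding, Azuma and Chernoff, Lévy's zero–one law and the conditional Borel–Cantelli lemma [8, 9]. The next lemma rests on the cut-norm idea of [10]. Its error terms hold in probability.

**Lemma 1.** *Fix a number of periods and κ > 0, and stop if fewer than κN firms pass a test. In both models:*

*(a) Let $\tilde J$ undergo the same replacements and replacement coin tosses as J, but no mutation. The two matrices differ in $O_P(N)$ entries.*

*(b) For any set A, however chosen, $\sum_{a\in A}J^0_{ba}=o(N)$ for all but o(N) values of b. The same holds for the signs within each PEC block.*

*(c) The set $A_1$ passing the first test has N/2 + o(N) members. Let k(1), …, k(r) be the incumbents drawn so far as parents. The empirical distribution, over $a\in A_1$, of the r pairs $(J^0_{a\,k(q)},J^0_{k(q)\,a})$ tends to that of r independent pairs from the initial law. In the general model, $J^0_{aa}$ may be added as a further independent coordinate.*

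*Proof.* (a) Mutation alters at most 2N entries per period, and on average one diagonal entry. The parent is uniform among at least κN firms. Its diagonal is therefore unaltered with probability 1 − o(1), and copying its row and column multiplies the expected number of altered entries by a bounded factor.

(b) Let g be a bounded function with mean zero under the law of a pair. Hoeffding's inequality and a union bound over the $4^N$ pairs of sets give, with probability tending to one,

$$\max_{A,B}\Big|\sum_{a\in A,\;b\in B,\;a\ne b}g(J^0_{ab},J^0_{ba})\Big|=O(N^{3/2}).$$

Take B to be the set of b for which the sum over A is positive, and then the set for which it is negative. It follows that all but o(N) of these sums are o(N). The same argument applies to the coins of a block.

(c) Each $f_i(1)$ is symmetric. By the central limit theorem it is asymptotically independent of $J^0_{ii}$ and of any other fixed row. Chebyshev's inequality gives the assertions about $|A_1|$ and the diagonal.

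Before a parent is drawn, divide $A_1$ into finitely many cells according to the earlier coordinates. Apply the bound above to each cell, with g a centred indicator of a rectangle. The parent avoids the o(N) exceptional values with probability 1 − o(1). Refining the cells completes the induction. ∎

## 3. Properties of the S-M model

We first take a fixed number of periods, and then a number growing with N.

### The initial burst

**Theorem 1.** *In the general model, $(S_t/N,\,F_t/N^2)_{t\ge1}$ converges in law as $N\to\infty$ to a process $(s_t,\varphi_t)$. Almost surely, $\sum_t s_t<\infty$ and $\varphi_t$ converges to a limit $\varphi>0$. Moreover, $E\varphi\ge1/4$.*

*Proof.* The limit process is as follows. Each family q has a mass $m_q$ and a vector $u^q$, whose coordinates are the effects of the families upon it. The corresponding vectors of the incumbents fill uniformly a region Π of the cube $[-1,1]^r$, where r families have been founded. The incumbents have mass $\omega=|\Pi|/2$, where $|\Pi|$ is the fraction of the cube occupied.

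After the first test there are no families, $\omega_1=s_1=1/2$ and $\varphi_1=0$. Two operations then alternate.

- *Replacement.* The vacant mass s goes to surviving family q with probability $m_q/(1-s)$. With the remaining probability $\omega/(1-s)$ it founds a new family, possibly of mass zero. In that case Π becomes $\Pi\times[-1,1]$, the new vector is uniform on this region, and each older family receives an independent uniform new coordinate.
- *Test.* A vector u has fitness $m\cdot u$. The region Π is intersected with $\{m\cdot u\ge0\}$, and families with $m\cdot u^q<0$ are removed. The mass removed is $s_t$. The mass-weighted mean fitness before removal is $\varphi_t$.

The region Π contains the positive orthant of the cube, so $\omega_t>0$. Every non-empty section of Π parallel to an axis is an interval ending at 1.

Let $\mathcal F_t$ record the deaths and choices of parent, but not the vectors. By induction, given $\mathcal F_t$, the vectors of the living families are independent and uniform on Π. Ties at zero fitness thus have probability zero. Each family dies at test t with the same conditional probability

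$$h_t=1-\omega_t/\omega_{t-1},\qquad\text{and so}\qquad E[s_t\mid\mathcal F_{t-1}]=h_t .$$

Convergence follows by induction on t. In $\tilde J$ the members of a family have identical rows and identical columns. By Lemma 1(b) and (c), the incumbents have total effect o(N) on every family and on all but o(N) incumbents. By Lemma 1(a), all but o(N) firms therefore have fitness $N\,m\cdot u+o(N)$. There are no ties, so the outcome of the test converges. Lemma 1(c) supplies the law of a new founder and of the new coordinate.

Call the largest family the *leader*. Its mass starts at 1/2 and never falls: if the leader dies, all its mass passes to one family. Such a death requires $h_t>0$, so a positive mass of incumbents fails as well. After the first such death, the leader's mass is always at least some $\mu>1/2$.

A leader q with $u^q_q\ge\theta:=(1-\mu)/\mu$ then lives for ever, because

$$m\cdot u^q\ge m_q\theta-(1-m_q)\ge0 .$$

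The shape of the sections of Π shows that this has conditional probability at least $(1-\theta)/2$ at every later time. By Lévy's zero–one law, some leader almost surely lives for ever.

The conditional Borel–Cantelli lemma now gives $\sum h_t<\infty$. Hence $\omega_\infty:=\lim\omega_t>0$ and $\sum s_t<\infty$. A replacement changes F by at most $4NS_t$, so $|\varphi_{t+1}-\varphi_t|\le4s_t$, and $\varphi_t$ converges.

Finally, consider Π just after a test in which q was the leader, and write $m\cdot u=m_qu_q+R$. On each section in direction q, fitness is uniform between a non-negative number and $m_q+R$. Every coordinate has non-negative mean on Π, and hence so does R. The mean fitness on Π is therefore at least $m_q/2\ge1/4$. This gives

$$\varphi_t\ge\omega_t/4-s_t,\qquad E[\varphi_t\mid\mathcal F_{t-1}]\ge(1-h_t)/4-h_t .$$

Letting $t\to\infty$ proves $\varphi>0$ and $E\varphi\ge1/4$. ∎

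### The long calm

Mutation is negligible over a fixed number of periods. Over N ln N periods it redraws almost every entry many times, and small extinctions could in principle grow into large ones. The next theorem excludes this over a window of that order.

**Theorem 2.** *Fix $0<c\le1/40$ and put $T=\lfloor cN\ln N\rfloor$. For every δ > 0 there are arbitrarily large n such that, for all large N, the following hold with probability at least 1 − δ.*

*(a) $S_t\le\delta N(3/4)^{t-n}+N^{6c}$ for $n\le t\le T$.*

*(b) At most $N^{1/2+5c/4}$ firms fail in periods $t_1<t\le T$, where $t_1=n+\lceil4\ln N\rceil$.*

*(c) $|e^{t/N}F_t-F_n|\le\delta N^2$ for $n\le t\le T$.*

*Consequently, in law,*

$$\frac1N\sum_{t\le T}S_t\to\sum_t s_t,\qquad \frac{\ln N}{T}\sum_{t\le T}\frac{F_t}{N^2}\to\frac{\varphi}{c}.$$

*Proof.* Put

$$\lambda=1-1/N,\qquad K=N^{6c},\qquad B=N^{5c},\qquad M=N^{1/2+5c/4}.$$

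Note that $\lambda^{-T}\le2N^c$. The symbol L denotes a fixed power of ln N, which may change between lines, and $x\lesssim y$ means $x\le Ly$. An event is *negligible* if its probability decays faster than every power of N. We may discard polynomially many such events.

**Step 1: a probe row.** Take a row Y of N independent uniform entries which belongs to no firm. In each period, one entry at a uniform position is redrawn and the sum $X_t$ is recorded. Then $Y_j$ is replaced by $Y_{k_t}$ for each $j\in D_t$.

Let $P^*$ denote probability over the probe's own randomness, with the history of the industry fixed. Put

$$p_t=P^*(X_v\ge0\text{ for all }v\le t).$$

This depends only on periods before t.

Suppose we observe the failure sets, the parents and the rows of all family members. These observations constrain an incumbent's row only by requiring that its own sum has stayed non-negative. The incumbents' rows are therefore conditionally independent copies of the probe, conditioned on survival.

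Let $I_t$ count the incumbents. The number failing at test t is conditionally binomial with parameters $I_{t-1}$ and $1-p_t/p_{t-1}$. For fixed n, it follows that $I_n=Np_n+O_P(\sqrt N)$. Chernoff's bound also shows that, outside a negligible event, the number failing in each interval (u, t] is at most

$$1.01\,\frac{I_u}{p_t}\,(p_u-p_t)+L.\tag{1}$$

**Step 2: the starting point.** Choose κ so that $\omega_\infty\ge2\kappa$ with probability close to one. Choose δ′ sufficiently small compared with δκ.

Since $\sum(s_t+h_t)<\infty$, there are arbitrarily large n for which $n(s_n+h_n)<\delta'$ with probability close to one. To see this, restrict to an event on which the sum is bounded and take expectations. Put $\sigma=\delta'/n$.

The leader has mass at least 1/2, so $m\cdot u$ has density at most 1 on the cube. The conditional probability that some family has fitness below 12σ at test n is thus at most

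$$n\,(h_n+12\sigma/|\Pi|)=O(\delta'/\kappa).$$

By Lemma 1(a), only $O_P(1)$ rows of J differ from $\tilde J$ in more than σN/4 entries. So for large N, with probability at least 1 − δ/2, the following hold at test n:

- $S_n\le\sigma N$, $p_n\ge\kappa$ and $I_n\le1.001Np_n$;
- the leader has at least 0.499N members;
- all but ln N family members have fitness at least 11σN.

Work on this event, and put $b_t=\sigma N(3/4)^{t-n}+K$. We show that the following four statements persist up to T.

- **(H1)** $S_t\le b_t$.
- **(H2)** At most B family members have failed from period n onwards.
- **(H3)** At most M firms have failed after period $t_1$.
- **(H4)** $p_t\ge0.99p_n$.

Let τ be the first period in which one of them fails. All estimates below concern $t\le\tau\wedge T$, and assume these statements only for periods before t.

**Step 3: a density bound.** We average over a single variable, as in Wegner's estimate [11]. Let W be the probe's initial entry in the column of the founder of the leader at test n. Let $A_t$ be the number of copies of W in the probe at test t.

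With $P^*$-probability 1 − O(1/N), none of the first n mutations hits a column of any of the first n parents. All but n of the leader's columns then hold W.

Subsequently, at most B of these columns are replaced. Each of the others escapes mutation with probability at least $\lambda^t$. By bounded differences, $A_t\ge0.49N\lambda^t$ outside a further negligible event.

Given the mutation positions, $X_t=A_tW+R_t$, where $R_t$ does not involve W. Hence, for any event G which does not involve W,

$$P^*(G,\ 0\le X_t\le y)\le P^*(G)\,\frac{y}{0.98N\lambda^t}+O(1/N).\tag{2}$$

**Step 4: few family members fail.** Suppose firms carry non-negative weights which their copies inherit. A replacement multiplies the expected total weight by at most $N/(N-S_v)$. Before τ, the product of these factors from period n onwards is at most 2.

Along a line of descent, replacement changes fitness by at most $2S_v$. Mutation multiplies it by λ and adds a bounded martingale difference. Take as weights the exponentials used in proving Azuma's inequality. Outside a negligible event, every line of descent then satisfies

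$$f(t)\ge\lambda^{t-u}\Big(f(u)-2\sum_{v=u}^{t-1}\lambda^{u-v}S_v\Big)-\sqrt N\ln N .$$

By (H1) and (H3), neither a firm nor any descendant can fail by τ if its fitness at a test $u\ge n$ is at least

$$y_u=10\sigma N(3/4)^{u-n}+N^{1/2+5c/2}.$$

At most ln N family members are below this level at test n. By Step 1 and (2), a founder drawn in period u is below it with conditional probability at most

$$\frac{y_u}{0.97N\lambda^up_n}+O(1/N).$$

For $n\le u\le t_1$, these probabilities sum to at most $50\sigma/\kappa+o(1)$. For $u>t_1$, each is $O(N^{-1/2+7c/2})$.

Exclude the first possibility. The expected number of firms ever descended from the remaining low-fitness firms is

$$O(\ln N+MN^{-1/2+7c/2})=O(N^{19c/4})=o(B).$$

By Markov's inequality, (H2) holds up to and including $\tau\wedge T$, except with probability $50\sigma/\kappa+o(1)$.

**Step 5: failures in a window.** Take a window $[u,t]$ with $u\ge t_1$ and length $\ell\le N/10$. Put

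$$d=\sum_{v=u}^{t-1}S_v,\qquad Q=\sum_{v=u}^{t-1}S_v^2,\qquad X^*=\max_{u\le v\le t}|X_v| .$$

Replacement v adds $S_vY_{k_v}-\sum_{j\in D_v}Y_j$ to the probe's sum. The following bounds hold on every subinterval, outside negligible events.

- Entries removed from incumbents' columns are distinct independent draws. Their sum is $\lesssim\sqrt d$ in modulus. Entries removed from other columns contribute at most B.
- Since $k_v$ is uniform, $S_vY_{k_v}$ has conditional mean at most $2S_v(|X_v|+S_v)/N$ in modulus. The centred sum is $\lesssim\sqrt Q$, by Azuma's inequality with a union bound over dyadic values of Q.
- Mutations contribute a centred sum $\lesssim\sqrt\ell$ and a drift of at most $(\ell X^*+2d)/N$.

The second bound holds for the industry and probe jointly. By Markov's inequality it also holds under $P^*$, outside a negligible set of histories. The total contribution of replacements is thus at most

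$$L\sqrt Q+B+2dX^*/N .\tag{3}$$

Now $(\ell+2d)/N\le1/5$. If $|X_v|\le2K+4$ at any time in the window, it follows that

$$X^*\lesssim\sqrt\ell+\sqrt Q+K .\tag{4}$$

This applies whenever the probe first becomes negative in (u, t]. So (2) gives

$$p_u-p_t\lesssim N^{c-1}(\sqrt\ell+\sqrt Q+K).\tag{5}$$

Here $Q\le(K+1)d$. Using (H3) and summing over O(ln N) windows gives $p_{t_1}-p_t=o(1)$.

Let d′ count the failures in (u, t], so that $d\le d'+K+1$. By (1), (5) and (H2), we have $d'\lesssim N^c(\sqrt\ell+\sqrt{Kd'}+K)$. Therefore

$$d'\lesssim N^c\sqrt\ell+N^{2c}K .\tag{6}$$

Summing over windows bounds the failures after $t_1$ by $LN^{1/2+c}<M$. This proves (H3).

**Step 6: failures in one period.** First suppose $t\le N/100$. By the first bound of Step 5, which also applies before $t_1$, a probe which fails for the first time at t has

$$0\le X_{t-1}\le S_{t-1}+L\sqrt{S_{t-1}}+B+2\le(1+o(1))\,b_{t-1}.$$

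It also passed the first test. So $X_1$, with the contribution of W omitted, is at least −1. This event does not involve W and has probability 1/2 + o(1). By (2),

$$N(p_{t-1}-p_t)\le0.52\,b_{t-1}.$$

Summing gives $p_n-p_{t_1}\le4\sigma+o(1)$, which with Step 5 proves (H4). Then (1) and (H2) give $S_t\le0.55\,b_{t-1}\le b_t$.

Now suppose $t>N/100$. The density bound alone is too weak, and we use the fact that the probe has survived its recent mutations. Take $\ell=\lfloor\sqrt N\rfloor$ and the window $[u,t-1]$ with $u=t-1-\ell$. By (6),

$$d\lesssim N^{1/4+c},\qquad \sqrt Q\lesssim z:=N^{1/8+7c/2}.$$

A first failure at t requires $X_v\ge0$ throughout the window and $X_{t-1}\le2K+4$. By (4), $X^*\lesssim N^{1/4}$. By (3), replacements contribute $\lesssim z$ on every subinterval.

Let mutation w put the value $U_w$ at position $j_w$. The number of mutations which hit a position already changed within the window is $\lesssim1+\ell(\ell+d)/N\lesssim1$.

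Let Y′ be the probe at test u with each copy of W replaced by $-R_u/A_u$. This row sums to zero and does not involve W. On the event being considered, its entries differ from those of the probe by at most $X_u/A_u\lesssim N^{c-3/4}$. Hence, with $\xi_w=U_w-Y'_{j_w}$,

$$X_{t-1}-X_v=\sum_{v<w\le t-1}\xi_w+O(Lz)\qquad(u\le v\le t-1).$$

Failure at t therefore implies the event G that Y′ is bounded by 2 and all these backward sums are at most Lz. This event does not involve W. Given such a Y′, the $\xi_w$ are independent and identically distributed, with mean zero, modulus at most 3 and variance at least 1/3.

A walk with these increments stays below $y\ge0$ for ℓ steps with probability $O((y+1)/\sqrt\ell)$. Indeed, stop it on leaving $[-\sqrt\ell,y]$. By optional stopping, it exits below with probability at most $(y+3)/\sqrt\ell$, and its mean exit time is at most $3(y+3)(\sqrt\ell+3)$. Markov's inequality gives the claim.

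Thus $P^*(G)\lesssim z/\sqrt\ell$, and (2) gives

$$N(p_{t-1}-p_t)\lesssim KN^{9c/2-1/8}+1 .$$

Since $c\le1/40$, the right side is smaller than K by a power of N. By (1) and (H2), $S_t\le K$. This proves (H1), so τ > T. Parts (a) and (b) follow.

**Step 7: fitness.** We have $F_{t+1}=\lambda(F_t+\Delta_t)+\eta_{t+1}$. Here $|\Delta_t|\le4NS_t$, and $\eta_{t+1}$ is a sum of N conditionally independent, bounded, centred terms. The λ-weighted sums of the η's are $\lesssim N$, outside a negligible event. Hence

$$|\lambda^{n-t}F_t-F_n|\le(16\sigma+o(1))N^2+8N^{1+c}M+LN^{1+c}\le17\sigma N^2 .$$

Since $\lambda^{n-t}=e^{t/N}(1+o(1))$ uniformly for $t\le T$, part (c) follows. The two limits follow by summing over t, applying Theorem 1, and letting δ → 0 with n → ∞. ∎

### The end of the calm

The order N ln N in Theorem 2 cannot be improved.

**Proposition 3.** *Fix n and η > 0, and put $t^*=\lceil(1/2+\eta)N\ln N\rceil$. With probability tending to one, at least $I_n/20$ firms fail in periods $n<t\le t^*$.*

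This is a positive fraction of the industry, because $I_n/N$ converges in law to $\omega_n\ge\omega_\infty>0$.

*Proof.* Work on the event that fewer firms fail. Call an entry of the probe *old* if it is a copy of a value drawn by period n. Each mutation multiplies the expected number of old entries by λ. Each replacement multiplies it by at most $N/(N-S_t)$. The expected number at $t^*$, on our event, is therefore $O(N^{1/2-\eta})$.

Given the history and mutation positions, the rest of $X_{t^*}$ is a sum of independent symmetric uniform variables, independent of the old values. When at most half the entries are old, its variance is at least N/6. Being log-concave, its density is then $O(N^{-1/2})$.

It follows that $p_{t^*}\le p_n/2+o(1)$. With probability tending to one, this gives

$$\sum_{n<t\le t^*}(1-p_t/p_{t-1})\ge0.4 .$$

Each failure removes at most two incumbents, counting a possible founder. So at least $0.9I_n$ incumbents remain throughout. By Step 1, the conditional means of the numbers failing sum to at least $0.36I_n$. Chernoff's bound makes a total below $I_n/20$ improbable. ∎

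The average fitness levels reported in [1] are 0.167, 0.143 and 0.118 for N = 25, 50 and 100. Multiplied by ln N, they become 0.54, 0.56 and 0.54. This is what repeated cycles of burst and decay would suggest. It is evidence only, since we have not proved that the cycle repeats.

## 4. Properties of the Pure Economic Competition model

In the general model, a large family can sustain itself through its members' positive effects on one another. Under PEC these effects cancel. In addition, the incumbents which survive tend to be those which gain at the family's expense.

**Theorem 4.** *In the PEC model, every sequence $N\to\infty$ has a subsequence along which $(S_t/N,\,F_t/N^2)_{t\ge1}$ converges in law. Every such limit satisfies, almost surely,*

$$s_t>0\ \text{ for all }t,\qquad \varphi_t\to0,\qquad \frac1T\sum_{t\le T}s_t\to1 .$$

*Proof.* All limiting variables used below range over compact sets, allowing the values ±∞. We pass to a subsequence along which they converge jointly.

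**Step 1: at most one block survives.** We show by induction that $s_t>0$ and that, apart from o(N) firms, the survivors of test t consist of two groups.

The first is a mass $\omega_t>0$ of incumbents. Their vectors u, which record the effects of the founders upon them, fill uniformly a region Π. This region is defined by homogeneous inequalities with non-negative coefficients.

The second is a mass $x_t\ge0$ belonging to one block which was created by copying an incumbent. Thus $s_t=1-\omega_t-x_t$. The claim holds at t = 1, with $x_1=0$ and $\omega_1=1/2$.

Suppose $x_t>0$. Let $u_q$ be the block's coordinate and a the modulus of its internal entries. By Lemma 1(c), an incumbent's effect on a member has sign opposite to $u_q$. Its magnitude is independent of u and has mean 1/2. The incumbents therefore contribute $-\beta N+o(N)$ to each member's fitness in $\tilde J$, where

$$\beta=\tfrac12\,\omega_t\,E[\operatorname{sign}u_q\mid u\in\Pi].$$

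We claim that

$$0<\beta\le\omega_t/2.\tag{7}$$

Reversing a negative $u_q$ keeps a point in Π, so β ≥ 0. The block's first test imposed an inequality with a positive coefficient on $u_q$. Points with $u_q>1/2$ and all other coordinates small and positive lie in Π, whereas their reflections violate that inequality. Hence β > 0.

There are two cases. In each, Lemma 1 identifies the fitness of all but o(N) firms.

*Case 1: the parent is in the block.* This has probability $x_t/(x_t+\omega_t)$. By Lemma 1(b), the parent's interactions with the surviving members sum to o(N), as do those within the new block. The new copies have limiting fitness −β, and they fail.

Half of the old members have limiting fitness $as_t-\beta$, and half have $-as_t-\beta$. Incumbents have fitness $(x_t+s_t)u_q$. Therefore

$$s_{t+1}\ge s_t,\qquad x_{t+1}\le x_t/2,\qquad\text{and }\ x_{t+1}=x_t/2\ \text{ if }\ as_t>\beta .\tag{8}$$

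*Case 2: the parent is an incumbent.* Incumbents now have fitness $x_tu_q+s_tu'$, where u′ is a new independent uniform coordinate. The fraction of them which fails is positive, since Π contains a positive volume of points near the origin. It is also within $x_t/(2s_t)$ of 1/2.

Let C be the parent's row sum over the other survivors, and a′ the modulus of its diagonal entry. Let ζ be the limit of $C/\sqrt{S_t}$. All but o(N) copies have fitness $C+a'Z+o(\sqrt N)$, where Z is a sum of $S_t$ fair signs. Two copies share only one coin. By the central limit theorem and Chebyshev's inequality, a fraction $\Psi(\zeta/a')$ of the copies survives, where Ψ is the standard normal distribution function.

If $x_t=0$, only this new block can survive. If $x_t>0$, then $C/N\to x_tu_q$, evaluated at the parent, so ζ = ±∞. If the parent has $u_q<0$, the new block fails. If it has $u_q>0$, its effect on the old block is negative, and by (7) the old block fails.

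This completes the induction. In Case 2 it also gives

$$x_{t+1}\le\Psi(\zeta/a')+x_t,\qquad\text{and }\ x_{t+1}=s_t\Psi(\zeta/a')\ \text{ if }\ \zeta>-\infty .\tag{9}$$

In the limit, a′ is uniform on [0, 1] and independent of the past and of ζ. To see this, note that an incumbent's diagonal entry affects only its own fitness. With probability 1 − o(1), the parent's fitness without that entry was at least 1 at every test so far. This is because only o(N) incumbents come within a bounded distance of zero. On that event, changing the entry changes neither the history nor C.

**Step 2: fitness tends to zero.** Let $t_1<t_2<\cdots$ now denote the periods in which Case 2 occurs. Call $(t_j,t_{j+1}]$ an *epoch*. In a run of Case 1, the mass $x_t$ at least halves each period, while $\omega_t$ can change only at the first step. Every epoch is therefore finite.

While $x_t>1/6$, Case 1 has probability at least 1/4. So with conditional probability at least 1/64, an epoch ends with $x_t\le1/6$. At that time $s_t\ge1/3$, and at least a quarter of the incumbents fail at the next test.

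Writing $\omega^{(j)}$ for the incumbent mass at the start of epoch j, we obtain

$$E[\omega^{(j+1)}\mid\text{past}]\le(1-1/256)\,\omega^{(j)}.$$

Hence $\sum_j\omega^{(j)}<\infty$ almost surely, and $\omega_t\to0$.

Fix γ ∈ (0, 1). An epoch has at most $1+\log_2(1/\gamma)$ periods with $x_t\ge\gamma$. It ends in any one of them with conditional probability at most $\omega^{(j)}/\gamma$. By the Borel–Cantelli lemma, $x_{t_j}\to0$.

In $\tilde J$, interactions between distinct members of a family cancel in pairs. Those among incumbents sum to $o(N^2)$. Any other pair contributes at most 1 in modulus to F. Thus

$$|\varphi_{t+1}|\le\omega_t+x_t\,\mathbf 1\{\text{Case 2 occurs at }t\}\longrightarrow0 .$$

**Step 3: almost all firms fail.** Fix R > 0 and an integer ℓ. Call an epoch *live* if the value of ζ at its creation exceeds −R. By (8) and (9), the sum of $x_t$ over a live epoch is at most 2. Over any other late epoch it is at most $2\Psi(-R)+o(1)$.

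Consider a late live epoch created at time t. With conditional probability 1/3, we have $a'>2/3$. In that event, $x_{t+1}\ge(1-o(1))\Psi(-3R/2)$.

Since $x_t/s_t\to0$, a fraction 1/2 + o(1) of the incumbents fails at test t + 1. Using (7),

$$a's_{t+1}\ge(1/3-o(1))\,\omega_t>(1/4+o(1))\,\omega_t\ge\omega_{t+1}/2\ge\beta .$$

Within the epoch, s does not fall and β remains at most $\omega_{t+1}/2$. So by (8), the block is exactly halved at each Case 1 step.

Its mass therefore stays above a positive constant, depending only on R and ℓ, for ℓ such steps. Since $\omega_t\to0$, the chance of drawing an incumbent during these steps tends to zero. A late live epoch thus has length at least ℓ with conditional probability at least 1/4.

By the strong law for martingale differences, at most $(4+o(1))T/\ell$ live epochs begin by time T. Hence

$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}x_t\le2\Psi(-R)+8/\ell .$$

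Let R and ℓ tend to infinity. Since $s_t=1-x_t-\omega_t$, the theorem follows. ∎

## 5. Conclusion

The contrast which Ormerod and Johns observed between co-operation and pure competition holds in its strongest form when the number of firms is taken to infinity. Under pure competition, almost the whole industry is replaced in almost every period, and its fitness vanishes. When co-operation is permitted, a dominant family of imitators emerges, mass extinction ends, and fitness is positive.

The advantage of co-operation is nevertheless temporary. It is created by the initial mass extinctions and eroded by mutation. Over the window of Theorem 2, average fitness is of order 1/ln N. After the first O(ln N) periods of that window, the extinction sizes have no tail reaching the size of the industry.

These results have definite limits. They assume exact imitation and a random start, and they do not cover version A of [1], which permits some same-sign pairs. Theorem 4 takes N to infinity before time. None of the results describes the stationary regime at fixed N, which the long runs in [1] sample. The fitness levels reported there suggest that the stationary average in the general model is also of order 1/ln N. Proving this would require an analysis of how each calm ends in a new burst.
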